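\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mb}{\overline{\mathbf{m}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
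\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\semi}{\mathrm{ss}}
\newcommand{\us}{\mathrm{us}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The stable range for multiplicities of group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\rho:G\to\tilde G$ be a morphism of connected reductive groups. For a pair of weights $z=(\mu,\tilde\mu)$, write $\mm(z)$ for the multiplicity of $V^G_\mu$ in $V^{\tilde G}_{\tilde\mu}$. Following Stembridge \cite{Ste}, a weight $x$ is {\bf stable} when $\mm(x)>0$ and all the sequences $\mm(y+nx)$ converge. We call $x$ {\bf rigid} when the sequence $\mm(nx)$, $n\geq1$, is bounded and not identically zero.

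Paradan \cite{Par} proved that for rigid $x$ the numbers $\mm(y+nx)$ are given by a local formula once $n$ is large enough. In particular $x$ is stable exactly when $\mm(nx)=1$ for all $n$, as Stembridge \cite{Ste} and Sam and Snowden \cite{SS} had shown for Kronecker coefficients. This theorem leaves two questions open: which weights are rigid, and how large must $n$ be?

Families of stable weights were constructed by Vallejo \cite{Val}, Manivel \cite{Man}, Paradan \cite{Par} and Pelletier \cite{Pel2}. Others occur among the extremal rays studied by Belkale and Kiers \cite{Bel19,BK,Kie}. For the second question, bounds are known for particular weights, notably in Murnaghan's case \cite{Bri,BOR}. Pelletier \cite{Pel} gave a general sufficient condition, an inclusion between two semi-stable loci. He made it explicit for two Kronecker triples and asked whether it is also necessary.

We answer both questions for every morphism $\rho$. The rigid weights and the stable weights are classified by Schubert calculus. The same data define a piecewise linear function $\theta_x$. Paradan's formula holds for $n\geq\theta_x(y)$, and it fails for $n<\theta_x(y)-C$ whenever its value is non-zero. The constant $C$ depends only on $\rho$.

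One would like to have $C=0$. We prove that this is true for Littlewood--Richardson coefficients, through a strengthening of Fulton's conjecture, so that the stable range is known exactly in that case. We prove that it is false for Kronecker coefficients. For the latter we give an explicit stable range and a finite test for stability, valid for all triples. Both are exponential in the number of rows, and we show that this cannot be avoided.

The method is to study the poles of invariant sections along the divisors of the unstable locus. It also gives a version of the main geometric theorem of \cite{Par} with an explicit range and no boundedness hypothesis.

\section{Statement of the results}

All groups are complex algebraic groups; the setting of \cite{Par} is recovered by complexification. Let $M$ be a connected projective manifold with an action of a connected reductive group $G$, and let $\Lcal$ be an ample $G$-line bundle on $M$. For a $G$-vector bundle $\Ecal$ we put
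$$
\HH_\Ecal(n):=\dim\Gamma(M,\Ecal\otimes\Lcal^{\otimes n})^G .
$$
We assume that the semi-stable locus $M^\semi$ is not empty, since otherwise $\HH_\Ecal(n)$ vanishes for large $n$. The quotient $M_0=M^\semi/\!\!/G$ has dimension $d$, and $d=0$ is the bounded case of \cite{Par}.

\subsection{Stability result}

For $m\in M$ and a one-parameter subgroup $\tau$ of $G$, let $\wt_\Ecal(m,\tau)$ be the largest weight of $\tau$ on the fibre of $\Ecal$ at $\lim_{t\to0}\tau(t)m$.

\begin{defi}\label{def:theta}
Let $\theta(\Ecal)$ be the infimum of the real numbers $c$ with the following property. In each prime divisor contained in $M\setminus M^\semi$, there is a Zariski dense set of points $m$ admitting a one-parameter subgroup $\tau$ such that
$$
\wt_\Lcal(m,\tau)<0\qquad\text{and}\qquad \wt_\Ecal(m,\tau)+c\,\wt_\Lcal(m,\tau)\leq0 .
$$
\end{defi}

Let $m_o$ be a point of the closed orbit lying over a general point of $M_0$, and let $H$ be its stabilizer. Let $\W$ be the quotient of $\mathrm{T}_{m_o}M/\ggot\cdot m_o$ by its subspace of $H$-fixed vectors. Some power $\Lcal^{\otimes q}$ descends to an ample line bundle $\Lcal_0$ on $M_0$, and we put $\mathrm{vol}:=(\Lcal_0^d)/(d!\,q^d)$.

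\begin{thA}
We have $\theta(\Ecal)<+\infty$.
\begin{itemize}
\item For every $n$ we have $\HH_\Ecal(n)\leq\dim\Gamma(M^\semi,\Ecal\otimes\Lcal^{\otimes n})^G$, with equality if $n\geq\theta(\Ecal)$.
\item The sequence
$$
r_\Ecal(n):=\dim\left[\Sym(\W^*)\otimes\Ecal|_{m_o}\otimes\Lcal^{\otimes n}|_{m_o}\right]^H
$$
is finite and periodic, and $\HH_\Ecal(n)=r_\Ecal(n)\,\mathrm{vol}\cdot n^d+O(n^{d-1})$.
\item If $d=0$, then $\HH_\Ecal(n)\leq r_\Ecal(n)$ for every $n$, with equality if $n\geq\theta(\Ecal)$.
\end{itemize}
\end{thA}

The last point makes Theorem A of \cite{Par} effective. A range involving all the unstable strata follows from Teleman's work \cite[Remark 2.12]{Tel}. Here only divisors matter and $\tau$ may be chosen freely, which is what leads to the optimal range below. The second point is a short consequence of Luna's slice theorem, which Pelletier \cite{Pel} used when $d=0$. For Kronecker coefficients the order of growth is due to Sam and Snowden, and $r_\Ecal$ computes the ranks about which they ask in \cite[Section 4.1]{SS}.

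\subsection{Stability of branching law coefficients}\label{sec:branching}

Fix $\rho:G\to\tilde G$. Passing to finite covers does not change the multiplicities, so we assume that both derived groups are simply connected. Choose maximal tori with $\rho(T)\subset\tilde T$, and Borel subgroups $B\supset T$ and $\tilde B\supset\tilde T$. The Weyl groups are $W$ and $\tilde W$. The group $G$ acts diagonally on
$$
X:=G/B\times\tilde G/\tilde B^- ,
$$
where $\tilde B^-$ is opposite to $\tilde B$. A weight $z=(\mu,\tilde\mu)$ defines the line bundle $\Lcal_z$ whose fibre at the base point has weight $(-\mu,\tilde\mu)$. By the Borel--Weil theorem,
$$
\mm(z)=\dim\Gamma(X,\Lcal_z)^G ,
$$
with the convention that $\mm(z)=0$ if $z$ is not dominant. We consider weights modulo the pairs $(\chi\circ\rho,\chi)$, where $\chi$ is a character of $\tilde G$. They then form the lattice $\Pic^G(X)$. In particular a $G$-stable divisor $D$ has a weight $[D]$: it is the divisor of an invariant section of $\Lcal_{[D]}$.

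A one-parameter subgroup $\tau$ of $T$ defines parabolic subgroups $P(\tau)\subset G$ and $\tilde P(\tau)\subset\tilde G$, whose Lie algebras are the sums of the non-negative weight spaces. To a triple $\sigma=(\tau,w,\tilde w)$, with $w\in W$ and $\tilde w\in\tilde W$, we attach the orbit
$$
Y^\circ_\sigma:=P(\tau)wB/B\times\tilde P(\tau)\tilde w\tilde B^-/\tilde B^- ,
$$
its closure $Y_\sigma\subset X$, and the linear form
$$
\ell_\sigma(\mu,\tilde\mu):=\langle\tilde w\tilde\mu,\rho\circ\tau\rangle-\langle w\mu,\tau\rangle .
$$

\begin{defi}
The triple $\sigma$ is {\bf divisorial} if $G\times_{P(\tau)}Y_\sigma\to X$ is generically finite onto a divisor $D_\sigma=GY_\sigma$. The weight $\delta_\sigma$ is then the product of $[D_\sigma]$ by the degree of this map.
\end{defi}

These data are computed by Schubert calculus. Indeed, by the localization formula on $G/P(\tau)$, the direct image of the fundamental class of $G\times_{P(\tau)}Y_\sigma$ is
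$$
\sum_{v\in W/W_\tau}v\cdot\frac{[Y_\sigma]}{\prod_{\langle\alpha,\tau\rangle<0}\alpha}\ \in\ H^*_T(X,\Q),
$$
where $\alpha$ runs over the roots of $G$ and $W_\tau$ is the stabilizer of $\tau$. The triple is divisorial exactly when $Y_\sigma$ has codimension $\dim G/P(\tau)+1$ and this class is non-zero. The class is then $\delta_\sigma$.

Divisors of this kind were introduced in \cite{Bel19,BK,Kie}, where those attached to regular faces of the branching cone are shown to be rigid and their classes are computed. In type A, see also \cite{Bel22} for their relation to irreducible rigid divisors.

The non-zero weights of $T$ on $\ggot\oplus\tilde\ggot$ cut the dominant cone of $\Hom(\C^*,T)\otimes\R$ into finitely many closed chambers, as in \cite{BS}. Fix a finite set $\Tcal$ of one-parameter subgroups containing generators of each chamber. Let $\Sigma$ be the finite set of divisorial triples with $\tau\in\Tcal$, and put
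$$
\Sigma(x):=\{\sigma\in\Sigma,\ \ell_\sigma(x)<0\}.
$$

For dominant $x$, the bundle $\Lcal_x$ comes from an ample bundle $\Lcal$ on a partial flag manifold $M$. Let $\Ecal_z$ be the direct image of $\Lcal_z$ on $M$. If $x$ is rigid, then $M_0$ is a point, and we put
$$
\mb_x(z):=\dim\left[\Sym(\W^*)\otimes\Ecal_z|_{m_o}\right]^H .
$$
Theorem B of \cite{Par} states that $\mm(y+nx)=\mb_x(y+nx)$ for large $n$. If $\mm(x)\neq0$, the right side is equal to $\mb_x(y)$.

\begin{thB}
\begin{enumerate}
\item A weight $x$ is rigid if and only if it lies in the convex cone generated by the $\delta_\sigma$, $\sigma\in\Sigma(x)$.

\item Let $x$ be rigid. The $\delta_\sigma$, $\sigma\in\Sigma(x)$, span linearly independent rays $R_1,\ldots,R_r$. Let $d_i$ be the shortest vector of $R_i$ of the form $\delta_\sigma$, where $\sigma$ is any divisorial triple. Then $x=\sum a_id_i$ with $a_i\in\Q_{>0}$. We have $\mm(nx)=1$ if all the $na_i$ are integers, and $\mm(nx)=0$ otherwise. Thus $x$ is stable if and only if the $a_i$ are integers.

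\item For rigid $x$, put
\begin{equation}\label{eq:theta}
\theta_x(y):=\max_{1\leq i\leq r}\ \ \min_{\sigma\in\Sigma(x),\ \delta_\sigma\in R_i}\ \frac{\ell_\sigma(y)}{-\ell_\sigma(x)} .
\end{equation}
There is a constant $C\geq0$, depending only on $\rho$, such that for every weight $y$ and every $n\in\Z$:
\begin{itemize}
\item if $n\geq\theta_x(y)$, then $\mm(y+nx)=\mb_x(y+nx)$;
\item if $n<\theta_x(y)-C$ and $\mb_x(y+nx)\neq0$, then $\mm(y+nx)<\mb_x(y+nx)$.
\end{itemize}
\end{enumerate}
\end{thB}

For $x=0$ we have $r=0$ and $\theta_x=-\infty$. The function $\theta_x$ is positively homogeneous, and $\mb_x(z)\neq0$ implies $\mb_x(kz)\neq0$ for all $k\geq 1$, by (\ref{eq:mbar}) below. So the constant disappears under dilation.

\begin{coro}\label{coro:iff}
Let $x$ be rigid and $\mb_x(z)\neq0$. Then $\mm(kz)=\mb_x(kz)$ for all $k\geq1$ if and only if $\theta_x(z)\leq0$.
\end{coro}

Pelletier's sufficient condition is that the semi-stable locus of $y+nx$ be contained in that of $x$. It holds for all $n>\theta_x(y)$, by Lemma \ref{lem:unstable} below. Theorem B therefore shows that, when the limit is non-zero, his condition is also necessary up to a bounded shift of $n$.

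\subsection{The two classical cases}

\begin{thC}
Let $\mm$ be the Littlewood--Richardson function, attached to the diagonal embedding $\GL_N\to\GL_N\times\GL_N$.
\begin{enumerate}
\item If $\mm(x)\neq0$ and $\mm(z+x)=\mm(z)\neq0$, then $\mm(kz+nx)=\mm(kz)$ for all $k,n\geq0$.
\item Theorem B holds with $C=0$.
\end{enumerate}
Hence, if $\mm(x)=1$ and $\mb_x(y)\neq0$, the sequence $\mm(y+nx)$, $n\in\Z$, increases strictly from its first non-zero term until it reaches its limit. It reaches the limit exactly at $n=\lceil\theta_x(y)\rceil$.
\end{thC}

The case $z=0$ of the first point is Fulton's conjecture, proved by Knutson, Tao and Woodward \cite{KTW}.

For a triple $x=(\alpha,\beta,\gamma)$ of partitions of the same integer $|x|$, let $g(x)$ be the Kronecker coefficient. We put $l(x):=l(\alpha)+l(\beta)$, where $l(\alpha)$ is the number of non-zero parts of $\alpha$.

\begin{thD}
\begin{enumerate}
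\item A triple $x$ is stable if and only if $g(x)\neq0$ and $g(16^{l(x)}x)=1$.
\item If $x$ is stable, then for every triple $y$, of any lengths, $g(y+nx)$ is constant for $n\geq2^{l(x)}|y|$.
\item Let $k$ be an odd positive integer.
\begin{itemize}
\item There is a triple $x$ with $l(x)=24k$ and $g(nx)=1+\lfloor n/2^k\rfloor$ for all $n\geq0$.
\item There are a stable triple $x$ with $l(x)=24(k+1)$ and a triple $y$ with $|y|\leq l(x)^5$ such that $g(y+nx)=1$ for all $n\geq0$, while $g(2y+nx)$ equals $1$ for $0\leq n<2^k$ and $2$ for $n\geq2^k$.
\end{itemize}
\end{enumerate}
\end{thD}

So the bounds in the first two points are optimal up to the base of the exponential, which we have not tried to determine. In the last example $\theta_x(2y)>2^k-1$, although the sequence $g(y+nx)$ is constant from $n=0$ on. Hence $C>2^{k-1}-1$ for the corresponding morphism, and the constant cannot be removed from Theorem B.

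\section{Poles along the unstable locus}

For a $G$-line bundle $\Ncal$ on $M$, not necessarily ample, let $M^\semi(\Ncal)$ be the set of points at which some invariant section of a positive power of $\Ncal$ is non-zero. If $\Ncal$ is ample, the Hilbert--Mumford criterion \cite{MFK} says that $m\notin M^\semi(\Ncal)$ if and only if $\wt_\Ncal(m,\tau)<0$ for some $\tau$. The easy half of the criterion holds for vector bundles.

\begin{lem}\label{lem:easy}
If $f\in\Gamma(M,\Ecal)^G$ and $f(m)\neq0$, then $\wt_\Ecal(m,\tau)\geq0$ for every $\tau$.
\end{lem}

\begin{proof}
Pull $\Ecal$ back by the map $\C\to M$ which extends $t\mapsto\tau(t)m$. A $\C^*$-equivariant bundle on $\C$ is the product of $\C$ with its fibre at $0$. In this trivialization $f(t)=\tau(t)f(1)$. Since $f$ is regular at $0$, the non-zero vector $f(1)$ involves only non-negative weights.
\end{proof}

\begin{prop}\label{prop:poles}
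Let $\Ncal$ be a $G$-line bundle with $M^\semi(\Ncal)\neq\emptyset$, and let $\Fcal$ be a $G$-vector bundle. Assume that for every $\epsilon>0$, each prime divisor contained in $M\setminus M^\semi(\Ncal)$ has a dense set of points $m$ such that
$$
\wt_\Fcal(m,\tau)+\epsilon\,\wt_\Ncal(m,\tau)<0\quad\text{for some }\tau .
$$
Then $\Gamma(M,\Fcal)^G=\Gamma(M^\semi(\Ncal),\Fcal)^G$.
\end{prop}

\begin{proof}
Let $D_1,\ldots,D_r$ be these divisors. Take a non-zero $s\in\Gamma(M,\Ncal^{\otimes q})^G$ with $q>0$. It vanishes along $D_j$ to some order $b_j>0$. Let $f$ be a non-zero invariant section of $\Fcal$ on $M^\semi(\Ncal)$, and let $k_j\in\Z$ be the order of its pole along $D_j$. If all the $k_j$ are $\leq0$, then $f$ extends to $M$ by normality.

Otherwise choose $i$ such that $k_i/b_i>0$ is maximal. The invariant rational section $f^{b_i}s^{k_i}$ of $\Sym^{b_i}(\Fcal)\otimes\Ncal^{\otimes qk_i}$ has order $k_ib_j-b_ik_j\geq0$ along $D_j$, and order $0$ along $D_i$. So it is regular on $M$ and non-zero on a dense open subset of $D_i$. On this subset Lemma \ref{lem:easy} gives
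$$
b_i\wt_\Fcal(m,\tau)+qk_i\wt_\Ncal(m,\tau)\geq0
$$
for every $\tau$. This contradicts the hypothesis for $\epsilon=qk_i/b_i$.
\end{proof}

\section{Schubert divisors}

\subsection{The unstable locus}

We use the notation of Section \ref{sec:branching}. Write $X^\semi(z)$ for $X^\semi(\Lcal_z)$, and $X^\us(z)$ for its complement. These sets make sense for rational weights. The next two lemmas are variants of the description of unstable loci by Sepp\"anen and Tsanov \cite{ST}. We give proofs, since we need singular weights and reductive groups.

If $m\in Y^\circ_\sigma$, the limit of $\tau(t)m$ lies in the same connected component of the $\tau$-fixed locus as the point $(wB,\tilde w\tilde B^-)$. Hence
\begin{equation}\label{eq:wt}
\wt_{\Lcal_z}(m,\tau)=\ell_\sigma(z)\qquad\text{for }m\in Y_\sigma^\circ .
\end{equation}

\begin{lem}\label{lem:unstable}
If $\ell_\sigma(z)<0$, then $GY_\sigma\subset X^\us(z)$. If $z$ is dominant, then $X^\us(z)$ is the union of the closed irreducible sets $GY_\sigma$ with $\tau\in\Tcal$ and $\ell_\sigma(z)<0$.
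\end{lem}

\begin{proof}
The first claim follows from (\ref{eq:wt}) and Lemma \ref{lem:easy}. The set $GY_\sigma$ is closed and irreducible, as the image of $G\times_{P(\tau)}Y_\sigma$.

Let $z$ be dominant and $m\in X^\us(z)$. The Hilbert--Mumford criterion applies, because $\Lcal_z$ and the sections of its powers come from an ample bundle on a partial flag manifold. After translating $m$ by an element of $G$, we have $\wt_{\Lcal_z}(m,\tau_0)<0$ for a dominant one-parameter subgroup $\tau_0$ of $T$.

Take a chamber containing $\tau_0$. Some Borel subgroup of $G\times\tilde G$ containing $T\times\tilde T$ lies in $P(\tau)\times\tilde P(\tau)$ for all $\tau$ in this chamber. The Bruhat decomposition then gives a pair $(w,\tilde w)$ with $m\in Y^\circ_{(\tau,w,\tilde w)}$ for all these $\tau$. By (\ref{eq:wt}) the function $\wt_{\Lcal_z}(m,\cdot)$ is linear on the chamber, so it is negative at one of the generators.
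\end{proof}

\begin{lem}\label{lem:divisor}
Suppose that $X^\semi(z)\neq\emptyset$. A prime divisor is contained in $X^\us(z)$ if and only if it is equal to $D_\sigma$ for some $\sigma\in\Sigma(z)$.
\end{lem}

\begin{proof}
One direction is Lemma \ref{lem:unstable}. For the other, note that $z$ is dominant, and that we may assume it integral. By Lemma \ref{lem:unstable}, a prime divisor $D\subset X^\us(z)$ is equal to $GY_\sigma$ for some $\sigma$ with $\tau\in\Tcal$ and $\ell_\sigma(z)<0$. Choose such a $\sigma$ with $\dim Y_\sigma$ minimal.

Under the map from $X$ to projective space defined by $\Lcal_z$, the number $-\wt_{\Lcal_z}(m,\tau)$ is the lowest weight occurring in a vector representing $m$. So the set where $\wt_{\Lcal_z}(\cdot,\tau)<0$ is closed. The finitely many orbits $Y^\circ_{\sigma'}$ in $Y_\sigma\setminus Y^\circ_\sigma$ therefore satisfy $\ell_{\sigma'}(z)<0$. By minimality, $GY_{\sigma'}\neq D$ for each of them.

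Let $m=(g_1B,\tilde m)$ be a point of $D$ outside all these $GY_{\sigma'}$. The fibre of $G\times_{P(\tau)}Y_\sigma\to X$ over $m$ is complete, and it is identified with
$$
\{gP(\tau),\ g^{-1}m\in Y^\circ_\sigma\}.
$$
This set lies in the affine cell $g_1Bw^{-1}P(\tau)/P(\tau)$, so it is finite. Thus $\sigma$ is divisorial.
\end{proof}

\subsection{Rounding}

We need a form of the proximity theorem of integer programming \cite{CGST}.

\begin{lem}\label{lem:round}
Let $\Gamma$ be a finitely generated submonoid of a lattice, and let $\delta$ be a lattice vector. There is a constant $C(\Gamma,\delta)\geq 0$ with the following property. If $e\in\Gamma$, and $e+c\delta$ lies in the convex cone generated by $\Gamma$, then $e+k\delta\in\Gamma$ for some integer $k\geq c-C(\Gamma,\delta)$.
\end{lem}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_N$ generate $\Gamma$. Write $e=\sum v_j\gamma_j$ with $v\in\N^N$, and $e+c\delta=\sum v'_j\gamma_j$ with $v'\in\R_{\geq0}^N$. The vector $\xi=(c,v'-v)$ lies in the rational subspace $\{\xi_0\delta=\sum\xi_j\gamma_j\}$ of $\R^{1+N}$.

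For each closed orthant, fix finitely many integral generators $g_h$ of its intersection with this subspace. Using an orthant which contains $\xi$, write $\xi=\sum\lambda_hg_h$ with $\lambda_h\geq0$, and put $(k,u)=\sum\lfloor\lambda_h\rfloor g_h$. Each coordinate of $u$ lies between $0$ and the corresponding coordinate of $v'-v$. Hence $v+u\in\N^N$, and $e+k\delta\in\Gamma$. Finally $|c-k|\leq\sum\|g_h\|$.
\end{proof}

\subsection{Main proofs}

\subsubsection{Proof of Theorem A}

Embed $M$ equivariantly in a projective space by a power of $\Lcal$. A point is unstable exactly when, for one of its translates, the weights of a maximal torus occurring in it lie in an open half-space. There are finitely many sets of weights, so finitely many conjugacy classes of one-parameter subgroups destabilize all the unstable points. For these, $\wt_\Ecal$ takes finitely many values. Hence $\theta(\Ecal)<+\infty$.

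If $n\geq\theta(\Ecal)$ and $\epsilon>0$, the number $c=n+\epsilon/2$ has the property of Definition \ref{def:theta}. Proposition \ref{prop:poles}, applied to $\Ncal=\Lcal$ and $\Fcal=\Ecal\otimes\Lcal^{\otimes n}$, gives the first point.

Let $\pi:M^\semi\to M_0$ be the quotient map. The sheaves $\Fcal_n:=\pi_*(\Ecal\otimes\Lcal^{\otimes n})^G$ are coherent and satisfy $\Fcal_{n+q}=\Fcal_n\otimes\Lcal_0$. So the first point gives
$$
\HH_\Ecal(n)=\dim\Gamma(M_0,\Fcal_n)=\mathrm{rank}(\Fcal_n)\,\mathrm{vol}\cdot n^d+O(n^{d-1})
$$
for large $n$. All the $\Fcal_n$ are locally free near the general point $u=\pi(m_o)$. Since $\pi$ is affine and taking invariants is exact, the fibre of $\Fcal_n$ at $u$ is $\Gamma(\pi^{-1}(u),\Ecal\otimes\Lcal^{\otimes n})^G$.

By Luna's slice theorem \cite{Lu}, the scheme $\pi^{-1}(u)$ is isomorphic to $G\times_H\W$, where $H$ is reductive and $\C[\W]^H=\C$. Any $H$-vector bundle $\Vcal$ on $\W$ is isomorphic to $\W\times\Vcal|_0$. Indeed, an equivariant splitting of $\Gamma(\W,\Vcal)\to\Vcal|_0$ gives a morphism $\W\times\Vcal|_0\to\Vcal$. Its degeneracy locus is closed, is $H$-stable and avoids $0$, so it is empty.

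It follows that $\mathrm{rank}(\Fcal_n)=r_\Ecal(n)$, which proves the second point. If $d=0$, we obtain
\begin{equation}\label{eq:local}
\dim\Gamma(M^\semi,\Ecal\otimes\Lcal^{\otimes n})^G=r_\Ecal(n)\qquad\text{for all }n\in\Z,
\end{equation}
and the third point follows from the first. \qed

\subsubsection{Proof of Theorem B: the classification}

Suppose that $x$ lies in the cone generated by the $\delta_\sigma$, $\sigma\in\Sigma(x)$. Then some $\Lcal_{qx}$, $q>0$, has an invariant section $s$ whose zeros lie in the union of the corresponding $D_\sigma$. These divisors are unstable by Lemma \ref{lem:unstable}, so $X^\semi(x)=\{s\neq0\}$. Thus $M^\semi$ is affine. The variety $M_0$ is then both affine and projective, hence a point. So $x$ is rigid.

Conversely, let $x$ be rigid. Then $\mm(nx)\leq1$ for all $n$, since two independent sections in degree $n$ give $k+1$ independent sections in degree $kn$. Let $s$ be a non-zero invariant section of some $\Lcal_{qx}$, $q>0$, with divisor $\sum_{i=1}^r qa_iD_i$, where the $D_i$ are prime and $a_i>0$. Then
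$$
X^\us(x)=D_1\cup\cdots\cup D_r\qquad\text{and}\qquad x=\sum a_i[D_i].
$$
By Lemma \ref{lem:divisor}, the $D_i$ are exactly the $D_\sigma$ with $\sigma\in\Sigma(x)$. This proves the first point.

An invariant regular function on $X^\semi(x)$ is constant, because its product with a large power of $s$ is a global section. So there is no non-constant invariant rational function with poles only along the $D_i$. This has two consequences. The weights $[D_i]$ are linearly independent. Also, a $G$-stable prime divisor whose weight lies on the ray $R_i$ of $[D_i]$ is equal to $D_i$. Hence every $\delta_\sigma$ on $R_i$ is an integral multiple of $[D_i]$.

To prove that $d_i=[D_i]$, we need a divisorial triple of degree one over $D_i$. We use Kirwan's stratification \cite[Sections 12 and 13]{Kir}. It partitions $M\setminus M^\semi$ into finitely many smooth, connected, locally closed pieces $GY\simeq G\times_{P(\tau)}Y$. Here $Y$ is open in the set of points flowing under $\tau$ to a given component of its fixed locus. On the flag manifold $M$, such a set is an orbit of $P(\tau)\times\tilde P(\tau)$, so the inverse image of $Y$ in $X$ is open in some $Y_\sigma$. The inverse image of one of the pieces is dense in $D_i$. For the corresponding $\sigma$, the map $G\times_{P(\tau)}Y_\sigma\to D_i$ is birational.

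Finally, the $q$-th power of a non-zero invariant section of $\Lcal_{nx}$ is proportional to $s^n$. Such a section has divisor $\sum na_iD_i$, so it exists if and only if the $na_i$ are integers. The criterion for stability now follows from the third point of Theorem A. \qed

\subsubsection{Proof of Theorem B: the stable range}

We keep the same notation, and let $s_i\in\Gamma(X,\Lcal_{d_i})^G$ be an equation of $D_i$. By (\ref{eq:local}),
\begin{equation}\label{eq:mbar}
\mb_x(z)=\dim\Gamma(X^\semi(x),\Lcal_z)^G\ \geq\ \mm(z).
\end{equation}
Put $z=y+nx$, so that $\theta_x(z)=\theta_x(y)-n$.

Suppose that $\theta_x(z)\leq0$. For each $i$ there is then a triple $\sigma$ with $D_\sigma=D_i$, $\ell_\sigma(x)<0$ and $\ell_\sigma(z)\leq0$. The set $GY^\circ_\sigma$ is dense in $D_i$. So (\ref{eq:wt}) and Proposition \ref{prop:poles}, applied on $X$, give $\mm(z)=\mb_x(z)$.

Now suppose that $\mb_x(z)\neq0$ and $t:=\theta_x(z)>0$. Fix an index $i$ at which the maximum in (\ref{eq:theta}) is attained. We will construct an invariant section with a pole along $D_i$, provided $t$ is large enough.

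Let $\Gamma_i$ be the monoid of weights $e$ such that $\Lcal_e$ has an invariant section which is not identically zero on $D_i$. The algebra $\bigoplus_{\mu,\tilde\mu}\Gamma(X,\Lcal_{(\mu,\tilde\mu)})^G$ is finitely generated, since it consists of the $G$-invariants of a finitely generated algebra. Hence $\Gamma_i$ is finitely generated, by the weights of those homogeneous generators which do not vanish on $D_i$. It contains $d_j$ for all $j\neq i$. Put $d':=\sum_{j\neq i}d_j$.

Take a non-zero $f\in\Gamma(X^\semi(x),\Lcal_z)^G$, and let $k_0\in\Z$ be the order of its pole along $D_i$. For every large integer $b$, the section $fs_i^{k_0}\prod_{j\neq i}s_j^b$ shows that
$$
e_b:=z+k_0d_i+bd'\in\Gamma_i .
$$

\begin{lem}\label{lem:cone}
If $a_it>k_0$, then for large $b$ the rational weight $z_b:=z+a_it\,d_i+bd'$ lies in the cone generated by $\Gamma_i$.
\end{lem}

\begin{proof}
We must show that $D_i\not\subset X^\us(z_b)$. Since $z_b=e_b+(a_it-k_0)d_i$, the set $X^\semi(z_b)$ is not empty. By Lemma \ref{lem:divisor}, it suffices to check that $\ell_\sigma(z_b)\geq0$ for the finitely many $\sigma\in\Sigma$ with $D_\sigma=D_i$. For such $\sigma$, the form $\ell_\sigma$ is non-negative on $\Gamma_i$, by Lemma \ref{lem:unstable}. There are three cases.

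$\bullet$ If $\ell_\sigma(d_i)\geq0$, then $\ell_\sigma(z_b)\geq\ell_\sigma(e_b)\geq0$.

$\bullet$ If $\ell_\sigma(d')>0$, then $\ell_\sigma(z_b)\geq0$ for large $b$.

$\bullet$ Otherwise $\ell_\sigma(d_i)<0$, and $\ell_\sigma(d_j)=0$ for all $j\neq i$. Then $\ell_\sigma(x)=a_i\ell_\sigma(d_i)<0$, so $\sigma$ takes part in the minimum which defines $t$. Hence $\ell_\sigma(z_b)=\ell_\sigma(z)+t\,\ell_\sigma(x)\geq0$.
\end{proof}

It follows that there are integers $b$ and $k\geq a_it-C(\Gamma_i,d_i)$ such that $z+kd_i+bd'\in\Gamma_i$. If $a_it\leq k_0$ we take $k=k_0$, and otherwise we apply Lemmas \ref{lem:cone} and \ref{lem:round}. Divide the corresponding section by $s_i^k\prod_{j\neq i}s_j^b$. We get an element of $\Gamma(X^\semi(x),\Lcal_z)^G$ with a pole of order $k$ along $D_i$. Therefore
$$
t>C(\Gamma_i,d_i)/a_i\quad\Longrightarrow\quad\mm(z)<\mb_x(z).
$$

It remains to bound $C(\Gamma_i,d_i)/a_i$ independently of $x$. The numerator depends only on $D_i$, which belongs to the finite set $\{D_\sigma,\ \sigma\in\Sigma\}$. The positive numbers $a_i$ are the coordinates of a lattice vector in one of finitely many linearly independent families, so their denominators are bounded. This completes the proof of Theorem B. \qed

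\section{Examples}

\subsection{The Littlewood--Richardson coefficients}

Here $\mm$ is the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$. For $\Tcal$ we can take the fundamental coweights of $\GL_N$, together with the two generators of the central one-parameter subgroups. The linear forms occurring in (\ref{eq:theta}) are then of the form
$$
\sum_{i\in I}\lambda_i+\sum_{j\in J}\mu_j-\sum_{k\in K}\nu_k,
\qquad\text{with}\qquad
\sum_{i\in I}i+\sum_{j\in J}j=\sum_{k\in K}k+\binom{h+1}{2}+1,
$$
where $I,J,K$ are subsets of $\{1,\ldots,N\}$ with $h$ elements. This is the dimension condition of Horn's inequalities, shifted by one.

\subsubsection{Fixed divisors of semi-invariants}

We prove the first point of Theorem C for every quiver $Q$ without oriented cycles. Let $\Rep(\va)$ be the space of representations of $Q$ with dimension vector $\va$. For $U\in\Rep(\va)$ and $V\in\Rep(\vb)$, consider the map
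$$
\partial^U_V:\ \bigoplus_{i}\Hom(U_i,V_i)\longrightarrow\bigoplus_{e:\,i\to j}\Hom(U_i,V_j),\qquad
\varphi\longmapsto(V_e\varphi_i-\varphi_jU_e)_e .
$$
Its kernel is $\Hom(U,V)$ and its cokernel is $\Ext^1(U,V)$. The difference of their dimensions is the Euler form $\langle\va,\vb\rangle$. We fix $\vb$ with positive entries, and use two known results.

\begin{itemize}
\item (Derksen and Weyman \cite[Theorem 1]{DW}.) Every non-zero weight space of semi-invariants on $\Rep(\vb)$ has weight $\langle\va,\cdot\rangle$ for a unique dimension vector $\va$, which satisfies $\langle\va,\vb\rangle=0$. This space $S_\va$ is spanned by the functions $V\mapsto\det\partial^U_V$, with $U\in\Rep(\va)$.

\item (Schofield \cite[Theorem 5.4]{Sch}.) If $\Ext^1(U,V')\neq0$ for all $U\in\Rep(\va)$ and $V'\in\Rep(\vb')$, then there is a dimension vector $\vb''$ with $\langle\va,\vb''\rangle<0$ such that every $V'\in\Rep(\vb')$ has a quotient of dimension $\vb''$.
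\end{itemize}

Let $D\subset\Rep(\vb)$ be a prime divisor defined by a semi-invariant. If $S_\va\neq0$, let $o_D(\va)$ be the smallest order of vanishing along $D$ of an element of $S_\va$. The function $o_D$ is subadditive.

\begin{prop}\label{prop:homog}
If $S_\va\neq0$, then $o_D(k\va)=k\,o_D(\va)$ for all $k\geq0$.
\end{prop}

The idea of examining a morphism $U\to V$ at a general point of a fixed divisor comes from Belkale's proof of Fulton's conjecture \cite{Bel07}; see \cite{DW11} for quivers.

\begin{proof}
Only the inequality $o_D(k\va)\geq k\,o_D(\va)$ needs a proof, and it is trivial if $o_D(\va)=0$.

Suppose first that $o_D(\va)=1$. The function $F(U,V)=\det\partial^U_V$ then vanishes to order one along $\Delta=\Rep(\va)\times D$. Let $\Delta^\circ\subset\Delta$ be the dense open set where $dF\neq0$. It meets no other component of $\{F=0\}$. On $\Delta^\circ$ the map $\partial^U_V$ has corank one, so $\Hom(U,V)$ is spanned by a single morphism $\varphi$. After shrinking $\Delta^\circ$, the image of $\varphi$ has a constant dimension vector $\vc$.

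\smallskip
{\em Step 1: on $\Delta^\circ$ we have $\Ext^1(U,V/\varphi(U))\neq0$.} The derivative of $F$ in a direction $\xi\in\Rep(\va)$ is, up to a non-zero factor, the class of $(\varphi_j\xi_e)_e$ in the line $\Ext^1(U,V)$. It is zero, because $F$ vanishes on $\Rep(\va)\times\{V\}$. As $\xi$ is arbitrary, the image of $\partial^U_V$ contains $\bigoplus_{e:i\to j}\Hom(U_i,\varphi_j(U_j))$. Hence $\Ext^1(U,V/\varphi(U))=\Ext^1(U,V)\neq0$.

\smallskip
{\em Step 2: we have $\Ext^1(U,V')\neq0$ for all $U\in\Rep(\va)$ and $V'\in\Rep(\vb-\vc)$.} Fix the family of linear maps $\varphi$ coming from one point of $\Delta^\circ$. The pairs $(U,V)$ for which $\varphi$ is a morphism form a linear subspace $Z$ of $\Rep(\va)\times\Rep(\vb)$. It lies in $\{F=0\}$, it is irreducible, and it meets $\Delta^\circ$. So $Z\subset\Delta$, and $Z\cap\Delta^\circ$ is dense in $Z$. By Step 1 and semicontinuity, $\Ext^1(U,V/\varphi(U))\neq0$ at every point of $Z$.

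A general $U\in\Rep(\va)$ has a subrepresentation of dimension $\va-\vc$. This is a closed condition, so it holds for every $U$. After a change of bases, we may assume that the subrepresentation is $\ker\varphi$. For any $V'\in\Rep(\vb-\vc)$, the pair formed by $U$ and $(U/\ker\varphi)\oplus V'$ then gives a point of $Z$. This proves Step 2.

\smallskip
{\em Step 3.} By Schofield's theorem, a general $V\in D$ has a quotient $V''$ of dimension $\vb''$, with $\langle\va,\vb''\rangle\leq-1$. For every $U\in\Rep(k\va)$ we get
$$
\dim\Ext^1(U,V)\geq\dim\Ext^1(U,V'')\geq-\langle k\va,\vb''\rangle\geq k .
$$
Thus $\partial^U_V$ has corank at least $k$ along $D$, and its determinant vanishes there to order at least $k$. So $o_D(k\va)\geq k$.

\smallskip
Now let $o_D(\va)=h\geq1$ be arbitrary, and let the equation of $D$ lie in $S_\vd$. Put $\va_0=\va-h\vd$ and $\va_1=\va_0+\vd$. Multiplying and dividing by this equation, we see that $o_D(\va_0)=0$ and $o_D(\va_1)=1$. Since $h\va_1=\va+(h-1)\va_0$, the case already treated gives
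$$
kh\leq o_D(kh\va_1)\leq o_D(k\va)+k(h-1)\,o_D(\va_0)=o_D(k\va).\qedhere
$$
\end{proof}

\subsubsection{Proof of Theorem C}

The Littlewood--Richardson coefficients of $\GL_N$ are the dimensions of the weight spaces of semi-invariants of the triple flag quiver, for a fixed $\vb$, and the weight depends linearly on $(\lambda,\mu,\nu)$ \cite[Section 3]{DW}. Let $\va$ and $\va'$ correspond to $z$ and $x$, and take a non-zero $s\in S_{\va'}$. The hypothesis of the first point says that $S_{\va+\va'}=s\,S_\va\neq0$.

Let $D$ be a component of the divisor of $s$, with multiplicity $h$. Then $o_D(\va+\va')=o_D(\va)+h$ and $o_D(\va')\leq h$. For $K\geq\max(k,n)$, Proposition \ref{prop:homog} and subadditivity give
$$
K\bigl(o_D(\va)+h\bigr)=o_D(K\va+K\va')\leq o_D(k\va+n\va')+(K-k)\,o_D(\va)+(K-n)h .
$$
Hence $o_D(k\va+n\va')\geq nh$ for each $D$. So $S_{k\va+n\va'}=s^nS_{k\va}$, which is the first point.

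For the second point, let $x$ be rigid and suppose that $\mm(z)=\mb_x(z)\neq0$. We must show that $\theta_x(z)\leq0$. Replacing $x$ by a multiple changes neither $\mb_x$ nor the sign of $\theta_x$, so we may assume that $\mm(x)=1$. Then
$$
\mm(z)\leq\mm(z+x)\leq\mb_x(z+x)=\mb_x(z)=\mm(z).
$$
By the first point, $\mm(kz)=\lim_n\mm(kz+nx)=\mb_x(kz)$ for all $k$. Corollary \ref{coro:iff} gives $\theta_x(z)\leq0$. \qed

\subsection{The Kronecker coefficients}

We prove Theorem D. The morphism is $\GL(E)\times\GL(F)\to\GL(E\otimes F)$, and $g(\alpha,\beta,\gamma)$ is the multiplicity of $S_\alpha(E)\otimes S_\beta(F)$ in $S_\gamma(E\otimes F)$. A weight of $T$ on $\ggot\oplus\tilde\ggot$ has at most four non-zero coordinates, each equal to $\pm1$. By Hadamard's inequality,
\begin{equation}\label{eq:hadamard}
\text{a minor of size $h$ formed from these weights has absolute value}\leq2^h .
\end{equation}
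In the next two subsections $x=(\alpha,\beta,\gamma)$ is a non-empty triple with $g(x)\neq0$. We put $p=l(\alpha)$, $q=l(\beta)$ and $l=p+q$. Note that $l(\gamma)\leq pq$.

\subsubsection{A finite test for stability}

Take $\dim E=p$ and $\dim F=q$, and let $(M,\Lcal)$ be attached to $x$. By \cite[Corollary 2.12]{MS}, the function $g(nx)$ is a quasi-polynomial on the whole range $n\geq1$. We write it as
$$
g(nx)=\sum_\zeta\zeta^nP_\zeta(n),
$$
where $\zeta$ runs over roots of unity and $P_\zeta$ is a polynomial of degree at most $\dim X$.

\begin{lem}
If $P_\zeta\neq0$, the order $e$ of $\zeta$ is at most $2^l$.
\end{lem}

\begin{proof}
There is a point $m\in M^\semi$ at which all the invariant sections of degree not divisible by $e$ vanish. Otherwise $\bigoplus_n\Gamma(M,\Lcal^{\otimes n})^G$ would be finite over a subalgebra generated in such degrees, and its Hilbert series would have no pole at $\zeta^{-1}$. We may assume that $Gm$ is closed in $M^\semi$.

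The stabilizer $G_m$ acts on $\Lcal|_m$ by a character $\chi$ of finite order $e'$. Consider the sheaves $\Fcal_n$ of the proof of Theorem A, with $\Ecal$ trivial. They surject onto $[\Lcal^{\otimes n}|_m]^{G_m}$ and are globally generated for large $n$. So in every large degree divisible by $e'$ there is an invariant section which is non-zero at $m$. Hence $e$ divides $e'$.

Choose $h\in G_m$ such that $\chi(h)$ has order $e'$. We may take $h$ semisimple and, after translating $m$, in $T$. Let $S\subset T$ be the subgroup of elements which are scalar on each eigenspace of $h$ in $E$, $F$ and $E\otimes F$. It preserves every $h$-stable subspace of these three spaces, so $h\in S\subset G_m$. Since $\chi$ is trivial on the identity component $S^\circ$, we get $e'\leq|S/S^\circ|$. The group $S$ is the common kernel of some weights of $T$ on $\ggot\oplus\tilde\ggot$. So $|S/S^\circ|$ divides a non-zero minor formed from these weights, and (\ref{eq:hadamard}) applies.
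\end{proof}

There are at most $4^l$ roots of unity of order $\leq2^l$, and $\dim X+1\leq2(pq)^2\leq4^l$. So the sequence $g(nx)-1$, $n\geq1$, satisfies a linear recurrence of order at most $16^l$. The sequence $g(nx)$ is non-decreasing, since $g(x)\neq0$. If $g(16^lx)=1$, the first $16^l$ terms of $g(nx)-1$ vanish, and hence they all do. Then $x$ is stable by Theorem B. The converse also follows from Theorem B. This proves the first point of Theorem D.

\subsubsection{A stable range independent of the lengths}

Let $x$ be stable, and take $E$ and $F$ large enough for both $x$ and $y$. Put $K=2^{l-2}$.

\begin{lem}\label{lem:smalltau}
Every $m\in X^\us(x)$ admits a one-parameter subgroup $\tau$ with $\wt_{\Lcal_x}(m,\tau)\leq-1$, whose weights on $E$ and $F$ lie in $[-K,K]$.
\end{lem}

\begin{proof}
The point $m$ consists of flags in $E$, $F$ and $(E\otimes F)^*$. Let $E_0$ and $F_0$ be the members of dimensions $p$ and $q$ of the first two flags, and choose complements $E'$ and $F'$. Let $\phi_1,\phi_2,\ldots$ be a basis adapted to the third flag, and put
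$$
\phi^\gamma=\bigotimes_j(\phi_1\wedge\cdots\wedge\phi_j)^{\otimes(\gamma_j-\gamma_{j+1})}.
$$
Define $e^\alpha$ and $f^\beta$ in the same way from the first two flags; they involve only $E_0$ and $F_0$. Then $-\wt_{\Lcal_x}(m,\tau)$ is the lowest weight of $\tau$ occurring in $e^\alpha\otimes f^\beta\otimes\phi^\gamma$.

Suppose that the restrictions of $\phi_1,\ldots,\phi_{l(\gamma)}$ to $E_0\otimes F_0$ are linearly dependent. Let $\tau$ have weight $0$ on $E_0$ and $F_0$, and weight $-1$ on $E'$ and $F'$. Then the lowest weight is positive, as required.

Otherwise, restrict the flags to $E_0$, $F_0$ and $E_0\otimes F_0$, completing the third one arbitrarily. We get a point $m_0$ of the flag manifold attached to $(E_0,F_0)$. A point is semi-stable exactly when, for some $n\geq 1$, the tensor $\phi^{n\gamma}$ pairs non-trivially with a highest weight vector of weight $(n\alpha,n\beta)$, relative to the first two flags. Such a vector in $S_{n\gamma}(E_0\otimes F_0)$ is still a highest weight vector in $S_{n\gamma}(E\otimes F)$. So $m_0$ is unstable.

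By the proof of Lemma \ref{lem:unstable}, $m_0$ is destabilized by a conjugate $\tau_0$ of a generator of a chamber. The centre acts trivially on $\Lcal_x$, so we may normalize the last weights on $E_0$ and $F_0$ to be zero. The chambers then become pointed cones in $\R^{l-2}$, and each edge is cut out by $l-3$ independent weights. By Cramer's rule and (\ref{eq:hadamard}), we may assume that the weights of $\tau_0$ lie in $[0,K]$.

Extend $\tau_0$ to $\tau$ by the weight $-K$ on $E'$ and $F'$. On $(E\otimes F)^*$, the weights of $\tau$ are $\leq0$ on $(E_0\otimes F_0)^*$ and $\geq0$ on the complementary summand. For $j\leq l(\gamma)$, consider the matrix of $\phi_1,\ldots,\phi_j$ in a basis of weight vectors. Its columns belonging to $(E_0\otimes F_0)^*$ have rank $j$. By the greedy algorithm, a non-zero maximal minor of lowest weight can be found among these columns. Hence $\wt_{\Lcal_x}(m,\tau)=\wt_{\Lcal_x}(m_0,\tau_0)\leq-1$.
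\end{proof}

For such a $\tau$ we have $\wt_{\Lcal_y}(m,\tau)\leq(K+K+2K)|y|=2^l|y|$. If $n\geq2^l|y|$, Proposition \ref{prop:poles} and (\ref{eq:mbar}) give $g(y+nx)=\mb_x(y+nx)=\mb_x(y)$. This is the second point of Theorem D.

\subsubsection{Partition functions are Kronecker coefficients}

The examples in Theorem D come from a universality statement. Its proof combines the passage to an extreme weight space, familiar from \cite{Bri,Man}, with an encoding of variables by cycles in the spirit of De Loera and Onn \cite{DO}.

\begin{theo}\label{theo:universal}
Let $A$ be an $I\times J$ matrix with entries in $\N$ and no zero row or column, and let $p=4\sum A_{ij}$. There is an additive map $b\mapsto x(b)$ from $\N^I$ to triples of partitions such that
$$
g(x(b))=\#\{u\in\N^J,\ Au=b\}.
$$
Moreover $|x(b)|\leq p^5|b|$, where $|b|=\sum b_i$, and $l(x(b))=2p$ if $b\neq0$.
\end{theo}

\begin{proof}
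{\em The cycles.} Consider the lattice generated by vectors $\varepsilon_{i,k}$, for $1\leq i\leq I$ and $1\leq k\leq4$, with the relations $\sum_k\varepsilon_{i,k}=0$. To the column $j$ we attach a closed path made of four consecutive blocks of steps. The $k$-th block consists of $A_{ij}$ steps $\varepsilon_{i,k}$ for each $i$, in any order.

We claim that the sum of a non-empty proper cyclic interval of steps is never $0$, and that it equals some $\varepsilon_{i_0,k_0}$ only if the interval is a single step. Suppose that the sum is $0$ or $\varepsilon_{i_0,k_0}$. Then there are integers $h_i\geq0$ such that each step $\varepsilon_{i,k}$ occurs $h_i$ times, except that in the second case $\varepsilon_{i_0,k_0}$ occurs once more. If all the $h_i$ vanish, the interval is empty or a single step. If not, the interval meets all four blocks, so it contains two of them entirely. One of these has $k\neq k_0$, which forces $h_i=A_{ij}$ for all $i$. The interval is then the whole path. This proves the claim.

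Translate the $J$ paths far from one another, and let $\Vcal$ be the set of their vertices. By the claim, $\Vcal$ has $p$ elements, and a difference $v'-v$ of two vertices is one of the $\varepsilon_{i,k}$ exactly when $(v,v')$ is an edge of one of the paths.

\smallskip
{\em The partitions.} Choose an integral linear form $\psi$ which is injective on $\Vcal-\Vcal$. Let $E$ and $F$ have bases $(e_v)$ and $(f_v)$ indexed by $\Vcal$. Let $\tau$ have weight $-\psi(v)$ on $e_v$ and weight $\psi(v)$ on $f_v$. We order both bases by decreasing weight, so that $\tau$ is dominant and regular.

Group the pairs $(v,v')$ into levels according to the value of $v'-v$. Number the levels $\Lambda_1,\ldots,\Lambda_s$ by decreasing value of $\psi(v'-v)$, and let $c(v,v')$ be the number of the level of $(v,v')$. The weight spaces of $\tau$ in $E\otimes F$ are the $\C^{\Lambda_c}$. Put
$$
N_c=(s-c)\,p\,|b|,\qquad
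n_c=\begin{cases}
b_i&\text{on the level of }\varepsilon_{i,k},\\
(p-4)|b|&\text{on the level of }0,\\
0&\text{on the other levels.}
\end{cases}
$$
Note that $\sum n_c=p|b|$. Let $\gamma$ be the concatenation of the blocks $(N_c+n_c,N_c,\ldots,N_c)$, of lengths $|\Lambda_c|$, and put
$$
\alpha_v=|b|+\sum_{v'}N_{c(v,v')},\qquad\beta_{v'}=|b|+\sum_vN_{c(v,v')}.
$$
These are partitions of the same integer, which is at most $p^5|b|$, and they are additive in $b$. We set $x(b)=(\alpha,\beta,\gamma)$.

\smallskip
{\em The multiplicity.} The subspace of $S_\gamma(E\otimes F)$ on which $\tau$ has its largest weight is
$$
\bigotimes_c\ \Sym^{n_c}(\C^{\Lambda_c})\otimes\det(\C^{\Lambda_c})^{\otimes N_c}.
$$
It is killed by the positive root vectors of $\GL(E)\times\GL(F)$, since they raise the weight of $\tau$. The symmetric powers contribute $\sum_{i,k}b_i\psi(\varepsilon_{i,k})=0$ to this largest weight, which is therefore equal to $\langle(\alpha,\beta),\tau\rangle$. So the whole $(\alpha,\beta)$-weight space of $S_\gamma(E\otimes F)$ lies in this subspace, and its dimension is $g(x(b))$.

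Counting monomials, we find that $g(x(b))$ is the number of $\Vcal\times\Vcal$ matrices over $\N$ whose row and column sums all equal $|b|$ and whose level sums are the $n_c$. Such a matrix is supported on the diagonal and on the edges. Comparing the row and the column of each vertex shows that all the edges of the $j$-th path carry the same entry $u_j$. The level sums then say that $Au=b$. Conversely, a solution of $Au=b$ satisfies $u_j\leq|b|$, so it determines exactly one such matrix, with diagonal entries $|b|-u_j$.
\end{proof}

We can now prove the third point of Theorem D. Let $k$ be odd, and consider the system
\begin{equation}\label{eq:system}
2u_{j-1}+u_j=b_j,\qquad1\leq j\leq k,
\end{equation}
for which $p=12k$. For $b=n(1,3,\ldots,3)$, its solutions are given by $u_j=n+(-2)^ju_0$ for $1\leq j\leq k$. They are non-negative exactly when $0\leq u_0\leq n/2^k$. So $x=x(1,3,\ldots,3)$ satisfies $g(nx)=1+\lfloor n/2^k\rfloor$.

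Next, add to (\ref{eq:system}) an unknown $u'$ and the equation $2u_0+u'=b_0$, so that $p=12(k+1)$. Writing $b_0$ first, put $x=x(0;1,3,\ldots,3)$ and $y=x(1;0,\ldots,0)$. The same computation gives
$$
g(hy+nx)=1+\min\left(\lfloor h/2\rfloor,\lfloor n/2^k\rfloor\right)\qquad\text{for all }h,n\geq0 .
$$
The case $h=0$ shows that $x$ is stable. The cases $h=1$ and $h=2$ give the remaining assertions. \qed

\end{document}
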